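\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lmm}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hmm}{\hat{\mu}}
\newcommand{\bp}{\overline{\Phi}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}

\title{A sharp form of the error formula for least squares\\ under convex constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the mean $\mu$ of a Gaussian vector is estimated by projecting the data onto a closed convex set. A theorem of Chatterjee places the estimation error within $O(\sqrt{t_\mu}+1)$ of a deterministic number $t_\mu$, defined through expected maxima of Gaussian processes. Later work has left the square root in place. We remove it and find the optimal constants. We prove (a)~that the error differs from $t_\mu$ by at most $1$ in $L^2$, and exceeds $t_\mu+x$ or falls below $t_\mu-x$ with probability at most $e^{-x^2/2}$ each, the worst-case tail being asymptotic to the standard normal tail; (b)~that the risk is within $\sqrt{2/\pi}\,t_\mu+O(1)$ of $t_\mu^2$, with $\sqrt{2/\pi}$ optimal on both sides; and (c)~that the $L^2$ bound extends to all convex penalties and all noise distributions with a Poincar\'e inequality, whereas for random signs the square root is necessary.
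\end{abstract}

\section{Theory}\label{theory}

\subsection{The setup}
Let $K\subseteq\rr^n$ be nonempty, closed and convex, and let $P_K$ be the Euclidean projection onto $K$. We observe $Y=\mu+Z$, where $\mu\in\rr^n$ is unknown and, unless stated otherwise, $Z$ is a standard Gaussian vector. The least squares estimator (LSE) is $\hmm:=P_K(Y)$. We do not assume that $\mu\in K$. Throughout, $G$ is a standard Gaussian random variable, $\phi$ is its density, and $\bp(x):=\pp(G\ge x)$.

Chatterjee \cite{cha} introduced the function
\[
f_\mu(t):=\ee\Bigl(\sup_{\nu\in K:\,\|\nu-\mu\|\le t}Z\cdot(\nu-\mu)\Bigr)-\frac{t^2}{2},\qquad t\ge0,
\]
where an empty supremum is $-\infty$. His main theorem says that $f_\mu$ has a unique maximizer $t_\mu$, and that for $x>0$,
\begin{equation}\label{old}
\pp\bigl(\bigl|\|\hmm-\mu\|-t_\mu\bigr|\ge x\bigr)\le3\exp\Bigl(-\frac{x^4}{32(t_\mu+x)^2}\Bigr).
\end{equation}
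For large $t_\mu$, this locates the error up to $O(\sqrt{t_\mu})$ and the risk $\ee\|\hmm-\mu\|^2$ up to $O(t_\mu^{3/2})$. The result has become a standard tool. It is used, for example, by Kur, Rakhlin and Guntuboyina \cite{krg} and Prasadan and Neykov \cite{pn} to study the optimality of least squares, and by Pathak and Zhivotovskiy \cite{pz} to study Gaussian widths.

Van de Geer and Wainwright \cite{vw} and Bellec and Tsybakov \cite{bt} observed that $\|\hmm-\mu\|$ is a $1$-Lipschitz function of $Z$, so that it stays within $O(1)$ of its own mean. This does not say where the mean is. Chen, Guntuboyina and Zhang \cite[Section~2]{cgz}, who extended the upper tail bound in \eqref{old} to convex penalties, pointed out that the relation between the mean and $t_\mu$ was unclear. Bellec \cite[Section~5]{bellec} showed that the square roots of $t_\mu$ and of the median error differ by at most a constant, which again allows a gap of order $\sqrt{t_\mu}$. The best bound known to us is the recent one of Pathak \cite[Section~1.2]{pathak}: for $\mu\in K$,
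\begin{equation}\label{pathak}
\ee\bigl|\|\hmm-\mu\|-t_\mu\bigr|\le C\min\{t_\mu,\sqrt{t_\mu}\},
\end{equation}
where $C$ is universal. This improves \eqref{old} when $t_\mu$ is small, and keeps the square root when $t_\mu$ is large.

\subsection{Main result}
Our main theorem shows that the remainder does not grow with $t_\mu$ at all.

\begin{teo}\label{main}
For every $n$, every nonempty closed convex $K\subseteq\rr^n$ and every $\mu\in\rr^n$,
\begin{equation}\label{l2}
\ee\bigl(\|\hmm-\mu\|-t_\mu\bigr)^2\le1.
\end{equation}
Moreover, each of the two probabilities
\[
\pp\bigl(\|\hmm-\mu\|\ge t_\mu+x\bigr)\quad\text{and}\quad\pp\bigl(\|\hmm-\mu\|\le t_\mu-x\bigr)
\]
is at most $e^{-x^2/2}$ for all $x\ge0$, and at most $\bp(x-x^{-2})$ for all $x\ge1$.
\end{teo}

The resulting two-sided bound $2e^{-x^2/2}$ is smaller than \eqref{old} for all values of $x$ and $t_\mu$. For the mean error and the risk we obtain the following.

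\begin{cor}\label{risk}
In the setting of Theorem~\ref{main}, $\ee\bigl|\|\hmm-\mu\|-t_\mu\bigr|\le\min\{2t_\mu,1\}$, and
\begin{gather}
-\frac1{\sqrt{2\pi}}\le\ee\|\hmm-\mu\|-t_\mu\le\min\Bigl\{\frac1{\sqrt\pi},\ \frac1{\sqrt{2\pi}}+\frac{\pi}{2t_\mu}\Bigr\},\label{mean}\\
-\sqrt{\frac2\pi}\,t_\mu\le\ee\|\hmm-\mu\|^2-t_\mu^2\le\min\Bigl\{6t_\mu,\ \sqrt{\frac2\pi}\,t_\mu+\pi+1\Bigr\}.\label{riskeq}
\end{gather}
\end{cor}

A simple case shows what is being claimed. If $K-\mu$ is a cone, then $f_\mu(t)=t\,\ee\|P_{K-\mu}(Z)\|-t^2/2$, so $t_\mu$ is exactly the mean error. In this case \eqref{l2} and the bound $e^{-x^2/2}$ are the Gaussian Poincar\'e and concentration inequalities. For a general $K$, the number $t_\mu$ need not be the mean. Theorem~\ref{main} says that both inequalities survive, with the same constants, when the mean is replaced by $t_\mu$.

\subsection{The constants cannot be improved}

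\begin{prop}\label{sharp}
Let $W$ be any one of $G$, $\max\{G,0\}$ and $\min\{G,0\}$. There is a sequence of closed convex sets, each containing $\mu=0$, along which $t_\mu\to\infty$ and $\|\hmm-\mu\|-t_\mu$ converges to $W$ in distribution and in all moments.
\end{prop}

The choice $W=G$ shows that the constant in \eqref{l2} is optimal. Since $\bp(x-x^{-2})/\bp(x)\to1$, it also determines the worst-case tail: for either sign,
\[
\lim_{x\to\infty}\frac1{\bp(x)}\sup_{n,K,\mu}\pp\bigl(\pm(\|\hmm-\mu\|-t_\mu)\ge x\bigr)=1.
\]
The other two choices show that $1/\sqrt{2\pi}$ in \eqref{mean} and $\sqrt{2/\pi}$ in \eqref{riskeq} are optimal on both sides. We have not determined the exact worst-case tail at a fixed $x$, and the remaining constants in Corollary~\ref{risk} are not claimed to be optimal.

\subsection{Convex penalties and other noise distributions}
Let $h:\rr^n\to\rr\cup\{+\infty\}$ be proper, convex and lower semicontinuous, and let $Z$ be any random vector with $\ee\|Z\|<\infty$. Redefine
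\begin{gather*}
\hmm:=\operatorname*{arg\,min}_{\nu\in\rr^n}\Bigl(\frac12\|Y-\nu\|^2+h(\nu)\Bigr),\\
f_\mu(t):=\ee\sup_{\|\nu-\mu\|\le t}\bigl(Z\cdot(\nu-\mu)-h(\nu)\bigr)-\frac{t^2}2.
\end{gather*}
The earlier definitions are recovered by taking $h=0$ on $K$ and $h=+\infty$ elsewhere. We say that the law $\mathcal P$ of $Z$ satisfies $T_2(\kappa)$ if $W_2^2(\mathcal Q,\mathcal P)\le2\kappa\,\mathrm{KL}(\mathcal Q\,\|\,\mathcal P)$ for all probability measures $\mathcal Q$. Here $W_2$ is the quadratic Wasserstein distance and $\mathrm{KL}$ is relative entropy.

\begin{teo}\label{general}
In this setting $f_\mu$ has a unique maximizer $t_\mu$, and the following hold.
\begin{enumerate}
\item[(a)] $\ee\bigl(\|\hmm-\mu\|-t_\mu\bigr)^2\le\sup\{\var(g(Z)):\ g:\rr^n\to\rr\text{ is $1$-Lipschitz}\}$.
\item[(b)] If the law of $Z$ satisfies $T_2(\kappa)$, then for either sign and all $x\ge0$,
\[
\pp\bigl(\pm(\|\hmm-\mu\|-t_\mu)\ge x\bigr)\le e^{-x^2/2\kappa}.
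\]
\item[(c)] If $Z$ is standard Gaussian, all conclusions of Theorem~\ref{main} and Corollary~\ref{risk} hold.
\end{enumerate}
\end{teo}

The supremum in (a) is at most the Poincar\'e constant of $Z$. Part (b) applies to every density $e^{-U}$ with $\nabla^2U\ge\kappa^{-1}I$; see Otto and Villani \cite{ov}.

\subsection{The square root is necessary for random signs}
The proofs of \eqref{old} and \eqref{pathak} use only the concentration of \emph{convex} Lipschitz functions, and therefore also apply to independent random signs \cite{krg,pathak}. It is natural to ask whether the supremum in Theorem~\ref{general}(a) can be restricted to convex functions, at the cost of a constant. It cannot.

\begin{prop}\label{signs}
There is a universal $c>0$ such that the following holds for all large even $n$. Let $Z$ be uniform on $\{-1,1\}^n$ and let $\mu=0$. There is a polytope $K\ni0$ for which $t_\mu\le\sqrt n$ and
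\[
\pp\bigl(\bigl|\|\hmm-\mu\|-t\bigr|\ge cn^{1/4}\bigr)\ge c\qquad\text{for every }t\in\rr.
\]
\end{prop}

Thus a remainder of order $\sqrt{t_\mu}$ does occur for random signs, whatever centering is used. In particular, Theorem~\ref{main} cannot be deduced from the concentration of convex functions alone.

\section{Examples}
We return to Gaussian noise and to the two problems studied in \cite{cha}. The orders of $t_\mu$ quoted below are from that paper. The new information is the accuracy with which $t_\mu$ gives the error.

\subsection{Lasso with nonsingular design}
Let $K=\{X\gamma:|\gamma|_1\le L\}$ and $\mu=X\beta$, where $X$ is an $n\times p$ matrix and $X^TX/n$ is nonsingular with unit diagonal. Keep fixed its extreme eigenvalues, the ratio $p/n$, the number of nonzero entries of $\beta$, and the values of $L$ and $|\beta|_1$. By \cite[Theorem~2.1]{cha}, $t_\mu=n^{1/4+o(1)}$ if $L>|\beta|_1$, and $t_\mu$ has order $n^{1/2}$ if $L<|\beta|_1$. In these two cases \eqref{old} gives the risk up to $n^{3/8+o(1)}$ and $O(n^{3/4})$. Corollary~\ref{risk} reduces the remainders to $n^{1/4+o(1)}$ and $O(n^{1/2})$. Theorem~\ref{general} also covers the penalized lasso with an arbitrary design, through $h(\nu)=\inf\{\lambda|\gamma|_1:X\gamma=\nu\}$.

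\subsection{Isotonic regression}
Let $K=\{\nu:\nu_1\le\dots\le\nu_n\}$, and suppose that all the numbers $n(\mu_{i+1}-\mu_i)$ lie between two fixed positive constants. By \cite[Theorem~2.2]{cha}, $t_\mu$ has order $n^{1/6}$, and \eqref{old} gives $\|\hmm-\mu\|=t_\mu+O_{\pp}(n^{1/12})$. We now have
\[
\|\hmm-\mu\|=t_\mu+O_{\pp}(1),\qquad\ee\|\hmm-\mu\|^2=t_\mu^2+O(n^{1/6}).
\]

\section{Proof sketches}
Take $\mu=0$ and $t=t_\mu$. Let $M(z,\tau)$ be the supremum in the definition of $f_\mu(\tau)$ when the noise equals $z$. The argument in \cite{cha} uses the concentration of $M(Z,\tau)$. Its fluctuations can have order $t$, and a perturbation of that size can move the maximizer of a strongly concave function by $\sqrt t$.

We work instead with the derivative $D(z)=\partial_\tau M(z,t)$. Write $\xi=D-t$, and let $\rho(z)$ be the estimation error minus $t$. The definition of $t_\mu$ enters through the single equation
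\[
\ee\xi(Z)=0.
\]
The function $\xi$ need not be Lipschitz. However, $D/t$ is a Lagrange multiplier, and the monotonicity of the subdifferential of $h$ ties the multiplier at one noise vector to the error at another:
\[
\rho(z)^2-2\rho(z)\xi(y)\le\|z-y\|^2.
\]
Given $y$, choose for $z$ the nearest point of $S=\{\rho\ge x\}$, and average over $y$. The term containing $\xi$ disappears, leaving $x^2\le\ee\dist(Z,S)^2$. A set that is this far from a typical point has small probability.

For the $L^2$ bound we prove a finer inequality for pairs of points at which $\xi$ has opposite signs. Since $\xi$ has mean zero, its positive part can be transported onto its negative part. Integrating the finer inequality against an optimal transport plan bounds $\ee\rho(Z)^2$ by the variance of the Kantorovich potential, which is $1$-Lipschitz. The constants in the risk bound come from a Santal\'o-type inequality applied to the positive and negative parts of $\rho$ and $\xi$.

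Three of these devices are borrowed. Deducing concentration from a transport inequality is Marton's argument \cite{marton}. Transporting the positive part of a mean-zero function onto its negative part is the starting point of Klartag's needle decomposition \cite{klartag}. The use of the Pr\'ekopa--Leindler inequality in Lemma~\ref{santalo} follows Ball \cite{ball} and Fradelizi and Meyer \cite{fm}; for inequalities of this type on metric spaces, see Langharst, Malliaris and Roysdon \cite{lmr}.

\section{Proofs}
We work in the setting of Theorem~\ref{general}. Replacing $h$ by $h(\mu+\cdot)$, assume that $\mu=0$. Let $u(z)$ be the estimate when $Z=z$, and put
\[
R(z):=\|u(z)\|,\qquad M(z,\tau):=\sup_{\|\nu\|\le\tau}\bigl(z\cdot\nu-h(\nu)\bigr).
\]
We use two standard facts \cite{rock}. First, $u(z)$ is characterized by $z-u(z)\in\partial h(u(z))$. Second, $\partial h$ is monotone: $(p-p')\cdot(v-v')\ge0$ whenever $p\in\partial h(v)$ and $p'\in\partial h(v')$. Together they imply that $u$ and $R$ are $1$-Lipschitz. We write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$. Inside expectations, functions are evaluated at $Z$.

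The first lemma constructs the multiplier. Its existence and uniqueness assertion is essentially in \cite{cha,cgz,bellec}.

\begin{lmm}\label{mult}
The function $f_\mu$ has a unique maximizer $t=t_\mu$. If $t=0$, then $R(Z)=0$ almost surely. If $t>0$, there are a Borel set $\Omega$ with $\pp(Z\in\Omega)=1$ and a Borel function $D:\Omega\to[0,\infty)$ with $\ee D=t$ that have the following property. For every $y\in\Omega$, with $\lambda=D(y)/t$, there is a vector $v$ such that
\begin{equation}\label{kkt}
y-\lambda v\in\partial h(v),\qquad\|v\|\le t,\qquad\lambda\|v\|^2=\lambda t^2.
\end{equation}
\end{lmm}

\begin{proof}
Let $t_c:=\inf\{\|\nu\|:h(\nu)<\infty\}$. The function $M(z,\cdot)$ is nondecreasing, equals $-\infty$ on $[0,t_c)$, and is finite on $(t_c,\infty)$. It is concave because $h$ is convex. By compactness and lower semicontinuity it is right-continuous, and the supremum is attained whenever it is finite. Also
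\[
M(0,\tau)-\tau\|z\|\le M(z,\tau)\le M(0,\tau)+\tau\|z\|.
\]
Hence $m(\tau):=\ee M(Z,\tau)$ is nondecreasing, concave, right-continuous and finite on $(t_c,\infty)$, and it grows at most linearly. It follows that $f_\mu(\tau)=m(\tau)-\tau^2/2$ has a unique maximizer $t\ge t_c$, and that $M(z,t)$ is finite for all $z$.

Let $D^+(z)\in[0,\infty]$ be the right derivative of $M(z,\cdot)$ at $t$. By monotone convergence and the maximality of $t$, we have $\ee D^+=m'(t+)\le t$. Put $\Omega:=\{D^+<\infty\}$. If $t>t_c$, the left derivative $D^-$ is finite and integrable, and $\ee D^-=m'(t-)\ge t$. In this case let $D$ be a fixed convex combination of $D^+$ and $D^-$ that has mean $t$. If $t=t_c$, let $D:=D^++t-\ee D^+$. In both cases $D\ge0$, $\ee D=t$, and
\begin{equation}\label{super}
M(y,\tau)\le M(y,t)+D(y)(\tau-t)\qquad(y\in\Omega,\ \tau\ge0).
\end{equation}
If $t=0$, then $D(Z)=0$ almost surely. By \eqref{super}, the origin then maximizes $Z\cdot\nu-h(\nu)$, and so $u(Z)=0$.

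Now let $t>0$, and let $v$ attain $M(y,t)$. Applying \eqref{super} with $\tau=\|v\|$ gives $D(y)(\|v\|-t)\ge0$. Thus $\|v\|=t$ unless $\lambda=0$. Since $t(\tau-t)\le(\tau^2-t^2)/2$, inequality \eqref{super} also gives, for every $\nu$,
\[
y\cdot\nu-h(\nu)-\frac\lambda2\|\nu\|^2\le M(y,t)-\frac\lambda2t^2=y\cdot v-h(v)-\frac\lambda2\|v\|^2.
\]
So $v$ maximizes the left side, which means that $y-\lambda v\in\partial h(v)$.
\end{proof}

Theorem~\ref{general} is trivial when $t=0$, so we assume from now on that $t>0$. Define
\[
\rho:=R-t,\qquad\xi:=D-t,
\]
and note that $\ee\xi=0$ and $\xi\ge-t$. The next four lemmas are deterministic. In them $z\in\rr^n$ and $y\in\Omega$, and we abbreviate
\[
r:=R(z),\quad s:=R(y),\quad D:=D(y),\quad d:=\|z-y\|,\quad Q:=u(z)\cdot(u(z)-z+y).
\]

\begin{lmm}\label{basic}
We have
\begin{align}
|Q-r^2|&\le rd,\label{f1}\\
|Q-s^2|&\le sd&&\text{if }Q+s^2\ge0,\label{f2}\\
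t^2d^2&\ge(Q-t^2)^2+(t^2-D^2)(r^2-t^2)&&\text{if }Q+tD\ge0.\label{f3}
\end{align}
Moreover, $\rho(y)$ lies in the closed interval with endpoints $0$ and $\xi(y)$.
\end{lmm}

\begin{proof}
Inequality \eqref{f1} is Cauchy--Schwarz. Write $u=u(z)$ and $w=u-z+y$, so that $Q=u\cdot w$ and $\|w\|^2=d^2+2Q-r^2$. Let $(v,\lambda,\tau)$ be either $(u(y),1,s)$ or $(v,D/t,t)$, with $v$ as in \eqref{kkt}. In both cases $y-\lambda v\in\partial h(v)$, $\|v\|\le\tau$ and $\lambda\|v\|^2=\lambda\tau^2$. Monotonicity gives $(\lambda v-w)\cdot(u-v)\ge0$, and therefore
\[
Q+\lambda\tau^2\le v\cdot(w+\lambda u)\le\tau\|w+\lambda u\|.
\]
If the left side is nonnegative, we may square. Using $\|w+\lambda u\|^2=d^2+2(1+\lambda)Q-(1-\lambda^2)r^2$, we get
\[
\tau^2d^2\ge(Q-\tau^2)^2+(1-\lambda^2)\tau^2(r^2-\tau^2).
\]
The two choices of $(v,\lambda,\tau)$ yield \eqref{f2} and \eqref{f3}. Finally take $z=y$, so that $d=0$ and $Q=r^2=s^2$. Then \eqref{f3} reads $(s^2-t^2)(s^2-D^2)\le0$, so $s$ lies between $t$ and $D$.
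\end{proof}

When $\rho(z)\ne0$, we also write
\[
\sigma:=\operatorname{sign}\rho(z),\qquad x:=|\rho(z)|,\qquad B:=-\sigma\xi(y),
\]
so that $r=t+\sigma x$ and $D=t-\sigma B$. The next three lemmas are consequences of Lemma~\ref{basic} and the bound $d\ge|r-s|$. All the inequalities involved are homogeneous if $Q$ is given degree two and $r,s,t,D,d$ degree one. We may therefore take $t=1$ in their proofs. We will use the identity
\begin{equation}\label{id}
(r-a)^2=(ra-1)^2+(1-a^2)(r^2-1),\qquad a\in\rr.
\end{equation}

\begin{lmm}\label{near}
Suppose that $\rho(z)\ne0$ and $d<x+B$. Then $B>0$, $r>0$, the inequality \eqref{f3} holds, and
\[
\sigma(rD-t^2)<0,\qquad t^2d^2\ge xB(r+t)(D+t),\qquad d>x+\frac{xt}{r}.
\]
\end{lmm}

\begin{proof}
If $B\le0$, then $\sigma\rho(y)\le\sigma\xi(y)=-B$ by Lemma~\ref{basic}. This gives $d\ge\sigma(\rho(z)-\rho(y))\ge x+B$, contrary to the hypothesis. Thus $B>0$.

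Since $d<x+B=\sigma(r-D)$, inequality \eqref{f1} gives $\sigma(Q-rD)\ge0$. If $\sigma=1$, it follows that $Q\ge0$. If $\sigma=-1$, then $r<1$ and $d<D$, so $Q\ge r^2-rd\ge-D$. In both cases \eqref{f3} applies. Comparing it with \eqref{id} for $a=D$, and using $d<|r-D|$, we find that $|Q-1|<|rD-1|$. But $\sigma(Q-1)\ge\sigma(rD-1)$, so necessarily $\sigma(rD-1)<0$. In particular $r>0$: if $\sigma=1$ then $r>1$, and if $\sigma=-1$ then $rD>1$.

Dropping the square in \eqref{f3} gives
\[
d^2\ge(1-D^2)(r^2-1)=xB(r+1)(D+1).
\]
Since $\sigma(1-D^2)>\sigma(1-r^{-2})$, it also gives $d>|r^2-1|/r=x+x/r$.
\end{proof}

\begin{lmm}\label{two}
Suppose that $\rho(z)\ne0$. Then
\begin{equation}\label{key}
d^2\ge x^2+2xB.
\end{equation}
If in addition $B>0$, then $d^2\ge4xB$ when $\sigma=-1$, and $d^2\ge4xB\bigl(1-B/(2t)\bigr)$ when $\sigma=1$.
\end{lmm}

\begin{proof}
If $x+B<0$, the right side of \eqref{key} is negative. If $d\ge x+B\ge0$, all the claims follow from $d^2\ge(x+B)^2$. So assume that $d<x+B$, and apply Lemma~\ref{near}.

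If $\sigma=-1$, then $rD=(1-x)(1+B)>1$. Hence $B>x$ and $(r+1)(D+1)\ge4\sqrt{rD}>4$. Therefore $d^2\ge4xB\ge x^2+2xB$.

If $\sigma=1$, then $d^2\ge xB(2+x)(2-B)\ge4xB(1-B/2)$. Also $rD=(1+x)(1-B)<1$, that is, $x<B+xB$. Consequently
\[
B(2+x)(2-B)-(x+2B)=D(2B+xB-x)\ge0,
\]
which proves \eqref{key}.
\end{proof}

The following inequality is responsible for the constant in \eqref{l2}.

\begin{lmm}\label{fine}
If $z,y\in\Omega$ and $\xi(z)\xi(y)<0$, then
\[
\frac{\rho(z)^2}{|\xi(z)|}+\frac{\rho(y)^2}{|\xi(y)|}\le\frac{\|z-y\|^2}{|\xi(z)|+|\xi(y)|}.
\]
\end{lmm}

\begin{proof}
By Lemma~\ref{basic}, the ratios $\alpha:=\rho(z)/\xi(z)$ and $\beta:=\rho(y)/\xi(y)$ lie in $[0,1]$. By symmetry assume that $\alpha\ge\beta$. If $\alpha=0$ there is nothing to prove, so assume that $\rho(z)\ne0$. Then $B=|\xi(y)|>0$. Put $A:=|\xi(z)|$ and $x':=|\rho(y)|\le B$, so that $|r-s|=x+x'$. Since $0\le\alpha-\beta\le\alpha(1-\beta)$,
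\[
(A+B)\Bigl(\frac{x^2}A+\frac{x'^2}B\Bigr)=(x+x')^2+AB(\alpha-\beta)^2\le(x+x')^2+\frac{x(B-x')^2}{B}.
\]
It therefore suffices to prove that
\begin{equation}\label{goal}
\Delta:=d^2-(r-s)^2\ge\frac{x(B-x')^2}{B}.
\end{equation}
If $d\ge x+B$, then $\Delta\ge2x(B-x')$, which is enough. So assume that $d<x+B$. By Lemma~\ref{near}, inequality \eqref{f3} holds.

Let $p:=\min\{r,s\}$ and $q:=\max\{r,s\}$. We claim that
\begin{equation}\label{qb}
q^2-qd\le Q\le p^2+pd.
\end{equation}
The upper bound follows from \eqref{f1} or \eqref{f2}, being trivial when $Q<0$. The lower bound follows from \eqref{f1} if $q=r$. Suppose that $q=s>r$. If $d\le r+s$, then \eqref{f1} gives $Q+s^2\ge s(s-r)\ge0$, and \eqref{f2} applies. If $d>r+s$, then $Q\ge r^2-rd\ge s^2-sd$. This proves \eqref{qb}.

Put $\eta:=d-(q-p)\ge0$. Then \eqref{qb} says that $-q\eta\le Q-rs\le p\eta$, and clearly $\Delta\ge2|r-s|\eta$. Since $1$ lies between $r$ and $s$, identity \eqref{id} with $a=s$ gives $|rs-1|\le|r-s|$. Hence
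\[
(Q-1)^2\ge(rs-1)^2-2|rs-1|\,|Q-rs|\ge(rs-1)^2-q\Delta.
\]
Insert this in \eqref{f3}, and subtract \eqref{id} with $a=s$. The result is
\[
(1+q)\Delta\ge(s^2-D^2)(r^2-1)=x(B-x')(s+D)(1+r).
\]
If $\sigma=-1$, then $q=s$ and $D\ge1$. So $\Delta\ge x(B-x')$, and \eqref{goal} follows. If $\sigma=1$, then $q=r$, so $\Delta\ge x(B-x')(s+D)$. In this case $s,D\le1$, and
\[
B(s+D)-(B-x')=(1-D)(s+D)-(s-D)=D(2-s-D)\ge0.
\]
This gives \eqref{goal} again.
\end{proof}

We now turn to the probabilistic part of the argument.

\begin{proof}[Proof of Theorem~\ref{general}(a) and (b)]
Let $\mathcal P$ be the law of $Z$. We use the Kantorovich--Rubinstein theorem in the following form \cite[Chapter~5]{villani}. Two finite, compactly supported measures of equal mass on $\rr^n$ admit a coupling $\Gamma$ and a $1$-Lipschitz function $g:\rr^n\to\rr$ such that $g(z)-g(y)=\|z-y\|$ for $\Gamma$-almost all $(z,y)$.

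By Lemma~\ref{basic}, $\rho$ vanishes wherever $\xi$ does. For (a), we may therefore assume that $\ee\xi_+=\ee\xi_->0$. For large $L$, let
\[
S_\pm:=\{y\in\Omega:\ \pm\xi(y)>0,\ \|y\|\le L\}.
\]
Choose $\theta_\pm\in(0,1]$, tending to $1$ as $L\to\infty$, so that the two measures $\theta_\pm1_{S_\pm}|\xi|\,d\mathcal P$ have equal mass. Take $\Gamma$ and $g$ for these measures, and subtract a constant from $g$ so that $\ee g=0$. By Lemma~\ref{fine} and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_\pm\theta_\pm\ee(\rho^21_{S_\pm})
&=\int\Bigl(\frac{\rho(z)^2}{|\xi(z)|}+\frac{\rho(y)^2}{|\xi(y)|}\Bigr)d\Gamma
\le\int\frac{(g(z)-g(y))^2}{|\xi(z)|+|\xi(y)|}\,d\Gamma\\
&\le\int\Bigl(\frac{g(z)^2}{|\xi(z)|}+\frac{g(y)^2}{|\xi(y)|}\Bigr)d\Gamma
=\sum_\pm\theta_\pm\ee(g^21_{S_\pm})\le\var(g(Z)).
\end{align*}
Bounding the last term by the supremum in (a) and letting $L\to\infty$ proves (a).

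For (b), fix $x>0$ and $\sigma\in\{-1,1\}$. Let $S:=\{\sigma\rho\ge x\}$. This set is closed, and we may assume that $\mathcal P(S)>0$. Given $y\in\Omega$, apply \eqref{key} with $z$ a nearest point of $S$. Since $|\rho(z)|\ge x$,
\begin{equation}\label{env}
-\sigma\xi(y)\le\frac{\dist(y,S)^2-\rho(z)^2}{2|\rho(z)|}\le\frac{\dist(y,S)^2-x^2}{2x}.
\end{equation}
The left side has mean zero, so
\begin{equation}\label{far}
x^2\le\ee\dist(Z,S)^2.
\end{equation}
Let $\mathcal Q$ be $\mathcal P$ conditioned on $S$. The right side of \eqref{far} is at most $W_2^2(\mathcal Q,\mathcal P)$, which is at most $2\kappa\log(1/\mathcal P(S))$. This proves (b).
\end{proof}

In the proofs of Theorem~\ref{main} and Corollary~\ref{risk}, $Z$ is standard Gaussian and $h$ remains general. They therefore also prove Theorem~\ref{general}(c). We need the Gaussian isoperimetric inequality of Borell \cite{borell} and Sudakov and Tsirelson \cite{st}: if $\pp(Z\in S)=\bp(a)$, then
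\begin{equation}\label{iso}
\pp(\dist(Z,S)>w)\le\bp(w-a)\qquad\text{for all }w\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The standard Gaussian law has Poincar\'e constant $1$ \cite{ledoux} and satisfies $T_2(1)$ \cite{talagrand}. So \eqref{l2} and the bound $e^{-x^2/2}$ follow from what we have just proved.

Now fix $x\ge1$, and let $\sigma$ and $S$ be as in the preceding proof. We may assume that $S$ has positive probability, and \eqref{far} shows that this probability is less than $1$. Write it as $\bp(a)$. We must show that $b:=x-a\le x^{-2}$, and may assume that $b>0$.

By \eqref{iso}, $\dist(Z,S)$ is stochastically dominated by $(a+G)_+$. Hence \eqref{far} gives $1\le x^2\le\ee(a+G)_+^2$. This forces $a>0$ and $x^2\le1+a^2$. The standard bound $\bp(a)\ge a\phi(a)/(1+a^2)$ now yields
\begin{equation}\label{mills}
\ee(a+G)_+-a=\phi(a)-a\bp(a)\le\frac{\phi(a)}{1+a^2}\le\frac{\phi(0)}{x^2}.
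\end{equation}

We next refine \eqref{env}. Put $(\tau_0,\tau_1):=(xt/(t+x),\,t)$ if $\sigma=1$, and $(\tau_0,\tau_1):=(x,\infty)$ if $\sigma=-1$. In both cases $1/\tau_0-1/\tau_1=1/x$. Define, for $d\ge0$,
\[
\ell(d):=\begin{cases}
d-x&\text{if }d-x\le\tau_0,\\
\min\{\tau_1,\ (d^2-x^2)/(2x)\}&\text{if }d-x>\tau_0.
\end{cases}
\]
Since $(d^2-x^2)/(2x)=d-x+(d-x)^2/(2x)$, the function $\ell$ is nondecreasing, and
\begin{equation}\label{ell}
\ell(d)\le d-x+\frac{(d-x)^2}{2x}\,1\{\tau_0<d-x<\tau_1\}.
\end{equation}

We claim that $-\sigma\xi(y)\le\ell(d)$ for all $y\in\Omega$, where $d=\dist(y,S)$. If $y\in S$, this follows from Lemma~\ref{basic}. If $y\notin S$, a nearest point $z\in S$ has $|\rho(z)|=x$, by continuity. Lemma~\ref{near} then shows that $-\sigma\xi(y)>d-x$ is possible only when $d-x>xt/r\ge\tau_0$. This proves the claim when $d-x\le\tau_0$. In the remaining case, use \eqref{env} and the bound $-\sigma\xi\le\tau_1$, which holds because $\xi\ge-t$.

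Take expectations, and use the stochastic domination, \eqref{mills} and \eqref{ell}. We obtain
\[
0\le\ee\,\ell\bigl((a+G)_+\bigr)\le-b+\frac{\phi(0)}{x^2}+\frac1{2x}\int_{\tau_0}^{\tau_1}w^2\phi(w+b)\,dw.
\]
For $w>0$ we have $w^4\phi(w+b)\le w^4\phi(w)\le16\phi(2)$. So the integral is at most
\[
16\phi(2)\int_{\tau_0}^{\tau_1}w^{-2}\,dw=\frac{16\phi(2)}{x}.
\]
Thus $b\le(\phi(0)+8\phi(2))x^{-2}<0.84\,x^{-2}$.
\end{proof}

The proof of Corollary~\ref{risk} requires one more lemma.

\begin{lmm}\label{santalo}
Let $F,H:\rr^n\to[0,\infty)$ be Borel functions with $F(z)H(y)\le\|z-y\|^2/4$ for all $z,y$. Then
\[
\ee F\cdot\ee H\le\frac1{2\pi}\qquad\text{and}\qquad\ee F^2\cdot\ee H^2\le\frac14.
\]
\end{lmm}

\begin{proof}
For $a,b>0$, the sets $\{F>a\}$ and $\{H>b\}$ are at distance at least $2\sqrt{ab}$. If the first has probability $\bp(c)$, then by \eqref{iso} the second has probability at most $\bp(2\sqrt{ab}-c)$. Since $\bp$ is log-concave,
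\[
\pp(F>a)\,\pp(H>b)\le\bp(\sqrt{ab})^2.
\]
For $p>0$, define functions on $\rr$ by
\[
g_1(w):=pe^{pw}\pp(F>e^w),\qquad g_2(w):=pe^{pw}\pp(H>e^w),\qquad g_3(w):=pe^{pw}\bp(e^w).
\]
They satisfy $g_1(w)g_2(w')\le g_3((w+w')/2)^2$ for all $w,w'$. By the Pr\'ekopa--Leindler inequality \cite{ledoux}, this implies $\int g_1\int g_2\le(\int g_3)^2$. In other words, $\ee F^p\cdot\ee H^p\le(\ee G_+^p)^2$. Take $p=1$ and $p=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{risk}]
Set $\xi=0$ outside $\Omega$. By Lemma~\ref{basic} and the facts that $\ee\xi=0$ and $\xi\ge-t$,
\begin{equation}\label{parts}
\max\{\ee\rho_+,\ee\rho_-\}\le\ee\xi_+=\ee\xi_-\le t.
\end{equation}
Together with \eqref{l2}, this proves the first assertion.

By Lemma~\ref{two}, we may apply Lemma~\ref{santalo} to each of the pairs
\[
(\rho_-,\ \xi_+),\qquad(\rho_+,\ \xi_-/2),\qquad\bigl(\rho_+,\ \xi_--\xi_-^2/(2t)\bigr).
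\]
Write $c:=1/\sqrt{2\pi}$ and $X:=\ee\rho_+$. In view of \eqref{parts}, the first pair gives $\ee\rho_-\le c$, and the second gives $X\le1/\sqrt\pi$. Suppose that $X>c$. The second pair also gives $\ee\xi_-^2\le1/\ee\rho_+^2\le1/X^2$. The third pair then gives
\[
X^2\le c^2+\frac{X\,\ee\xi_-^2}{2t}\le c^2+\frac1{2tX},\qquad\text{so that}\qquad X-c\le\frac{1}{2tX(X+c)}\le\frac\pi{2t}.
\]
This proves \eqref{mean}. Since $\ee R^2-t^2=2t\,\ee\rho+\ee\rho^2$, all of \eqref{riskeq} except the bound $6t$ follows from \eqref{mean} and \eqref{l2}.

For the remaining bound, it suffices to show that $\ee\rho^2\le4t$. First, $\ee\rho_-^2\le t\,\ee\rho_-\le0.4\,t$. Next, take $x\ge1$. By Theorem~\ref{main}, $\pp(\rho>x)=\bp(a)$ for some $a\in[0,\infty]$. By \eqref{iso}, applied to $\{\rho\le x\}$, and the log-concavity of $\bp$,
\[
\pp(\rho>x+w)\le\bp(a+w)\le2\bp(w)\,\pp(\rho>x)\qquad(w\ge0).
\]
Integrating over $w$ gives $\ee(\rho-x)_+\le0.8\,\pp(\rho>x)$. Integrating over $x\ge1$ then gives $\ee(\rho-1)_+^2\le1.6\,X$. Finally $\rho_+^2\le\rho_++(\rho-1)_++(\rho-1)_+^2$, so $\ee\rho_+^2\le3.6\,X\le3.6\,t$.
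\end{proof}

It remains to construct the two examples.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $(\alpha,\beta)$ be $(1,1)$, $(2,1)$ or $(1,0)$, according as $W$ is $G$, $\max\{G,0\}$ or $\min\{G,0\}$. For $T\ge1$ and $a\ge0$, put
\[
\psi(a):=\alpha T\min\{a,T\}+\beta T(a-T)_+.
\]
This function is concave, and $0\le\psi(a)\le2Ta$. Hence
\[
K:=\bigl\{(a,w)\in[0,\infty)\times\rr^N:\ \|w\|\le\psi(a)/\sqrt N\bigr\}
\]
is closed and convex and contains the origin. Write $Z=(G,Z')$, where $Z'$ consists of the first $N$ terms of an infinite independent standard Gaussian sequence.

Every $\nu=(a,w)\in K$ satisfies $a\le\|\nu\|\le\eta a$, where $\eta:=(1+4T^2/N)^{1/2}$. So $M(Z,\tau)$ lies between the maxima of $Ga+\psi(a)\|Z'\|/\sqrt N$ over $a\in[0,\tau/\eta]$ and over $a\in[0,\tau]$. As $N\to\infty$, it therefore converges almost surely and in $L^1$ to
\[
M_\infty(\tau):=\max_{0\le a\le\tau}\bigl(Ga+\psi(a)\bigr).
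\]
By \cite[proof of Theorem~1.1]{cha}, $R(Z)$ is the maximizer of $M(Z,\tau)-\tau^2/2$. If concave functions converge pointwise to a strictly concave function that has a maximizer, then their maximizers converge. Hence $R(Z)\to R_\infty$ almost surely and $t_\mu\to t_\infty$, where $R_\infty$ maximizes $M_\infty(\tau)-\tau^2/2$ and $t_\infty$ maximizes $\ee M_\infty(\tau)-\tau^2/2$.

The slope of $M_\infty$ is $(G+\alpha T)_+$ on $(0,T)$ and $(G+\beta T)_+$ on $(T,\infty)$. It follows that $t_\infty=\ee(G+T)_+$ if $\beta=1$, and $t_\infty=T$ if $\beta=0$. In all three cases, $t_\infty=T+o(1)$ as $T\to\infty$, and $R_\infty=T+W$ on the event $|G|\le T$. Now let $T\to\infty$, with $N$ growing sufficiently fast. Then $t_\mu\to\infty$ and $R(Z)-t_\mu\to W$ in probability. The tail bound in Theorem~\ref{main} gives convergence of all moments.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{signs}]
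Write $n=2N$. For $\ep\in\{-1,1\}^n$, let
\[
J(\ep):=\frac12\Bigl(\sum_i\ep_i\Bigr)_+,\qquad\theta(\ep):=\frac\pi{12}+\Bigl(\frac{\min\{J(\ep),\sqrt N\}}{N}\Bigr)^{1/2}.
\]
For large $N$, we have $\theta\in[\pi/12,\pi/6]$. Put $\omega_i:=\frac12\cos\theta$ for $i\le N$ and $\omega_i:=\frac12\sin\theta$ for $i>N$, so that $\omega_i\in[1/8,1/2]$. Define
\[
g(\ep):=(\omega_i\ep_i)_{i\le n},\qquad v(\ep):=\ep-g(\ep),
\]
and let $K$ be the convex hull of the origin and all the points $v(\ep)$. Since $K\subseteq[-1,1]^n$, the function $f_\mu$ is decreasing on $[\sqrt n,\infty)$. Thus $t_\mu\le\sqrt n$.

We claim that $P_K(\ep)=v(\ep)$. It suffices to check that $g(\ep)\cdot(\nu-v(\ep))\le0$ for each point $\nu$ used to define $K$. For $\nu=0$ this is clear. Let $\ep'$ differ from $\ep$ exactly on the set $I$, and use primes for the quantities attached to $\ep'$. Since $|J-J'|\le|I|$ and $(\sqrt a-\sqrt b)^2\le|a-b|$, we have $N(\theta-\theta')^2\le|I|$. Also $\|g\|=\|g'\|$. Therefore
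\begin{align*}
g\cdot(v'-v)&=g\cdot(\ep'-\ep)+\frac12\|g-g'\|^2\\
&=\frac12\sum_i(\omega_i-\omega_i')^2-2\sum_{i\in I}\omega_i(1-\omega_i')
\le\frac N8(\theta-\theta')^2-\frac{|I|}8\le0.
\end{align*}
This proves the claim. Consequently
\[
R(\ep)^2=N\bigl(\tfrac94-\cos\theta-\sin\theta\bigr).
\]
The event $\{J=0\}$ has probability at least $1/2$, and the event $\{J\ge\sqrt N\}$ has probability tending to $\bp(\sqrt2)$. On each of them $\theta$ is constant, and the two values differ by $N^{-1/4}$. The derivative of $\cos\theta+\sin\theta$ exceeds $1/3$ on $[\pi/12,\pi/6]$. So the two values of $R^2$ differ by at least $N^{3/4}/3$. Since $R\le\sqrt{2N}$, the two values of $R$ differ by at least $N^{1/4}/9$. Every real number is at distance at least $N^{1/4}/18$ from one of them, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ball} Ball, K. (1986). \emph{Isometric problems in $\ell_p$ and sections of convex sets}. Ph.D. thesis, University of Cambridge.

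\bibitem{bellec} Bellec, P. C. (2017). Optimistic lower bounds for convex regularized least-squares. arXiv:1703.01332.

\bibitem{bt} Bellec, P. C. and Tsybakov, A. B. (2017). Bounds on the prediction error of penalized least squares estimators with convex penalty. In \emph{Modern Problems of Stochastic Analysis and Statistics}. Springer. arXiv:1609.06675.

\bibitem{borell} Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} \textbf{30} 207--216.

\bibitem{cha} Chatterjee, S. (2014). A new perspective on least squares under convex constraint. \emph{Ann. Statist.} \textbf{42} 2340--2381.

\bibitem{cgz} Chen, X., Guntuboyina, A. and Zhang, Y. (2017). A note on the approximate admissibility of regularized estimators in the Gaussian sequence model. \emph{Electron. J. Stat.} \textbf{11}. arXiv:1703.00542.

\bibitem{fm} Fradelizi, M. and Meyer, M. (2007). Some functional forms of Blaschke--Santal\'o inequality. \emph{Math. Z.} \textbf{256} 379--395.

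\bibitem{klartag} Klartag, B. (2017). Needle decompositions in Riemannian geometry. \emph{Mem. Amer. Math. Soc.} \textbf{249}.

\bibitem{krg} Kur, G., Rakhlin, A. and Guntuboyina, A. (2020). On suboptimality of least squares with application to estimation of convex bodies. arXiv:2006.04046.

\bibitem{lmr} Langharst, D., Malliaris, A. and Roysdon, M. (2026). On cost-induced Santal\'o-type inequalities in Polish measure spaces. arXiv:2609.01460.

\bibitem{ledoux} Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc., Providence, RI.

\bibitem{marton} Marton, K. (1986). A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} \textbf{32} 445--446.

\bibitem{ov} Otto, F. and Villani, C. (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} \textbf{173} 361--400.

\bibitem{pathak} Pathak, R. (2026). On the metric projection onto a convex set: reverse H\"older inequalities and upper bounds. arXiv:2607.05117.

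\bibitem{pz} Pathak, R. and Zhivotovskiy, N. (2026). Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes. arXiv:2603.02714.

\bibitem{pn} Prasadan, A. and Neykov, M. (2024). Some facts about the optimality of the LSE in the Gaussian sequence model with convex constraint. arXiv:2406.05911.

\bibitem{rock} Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton Univ. Press.

\bibitem{st} Sudakov, V. N. and Tsirelson, B. S. (1974). Extremal properties of half-spaces for spherically invariant measures. \emph{Zap. Nauchn. Sem. LOMI} \textbf{41} 14--24.

\bibitem{talagrand} Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} \textbf{6} 587--600.

\bibitem{vw} van de Geer, S. and Wainwright, M. J. (2017). On concentration for (regularized) empirical risk minimization. \emph{Sankhy\=a A} \textbf{79}. arXiv:1512.00677.

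\bibitem{villani} Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer, Berlin.
\end{thebibliography}

\end{document}
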